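\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Weighted ground-state projections and gapped quantum chains with unbounded interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider chains of gapped sites, coupled by weak finite-range interactions that are form-bounded by the on-site Hamiltonians. We give a short proof of the theorem of Del Vecchio, Fr\"ohlich, Pizzo and Rossi that such a chain has a unique ground state and a spectral gap of at least $\frac12$, whatever its length. We add one site at a time and test the eigenvalue equation against a single vector, built from a weighted sum of the ground-state projections of the shorter chains. The tools are the variational principle and the Cauchy--Schwarz inequality. The threshold for the coupling constant is explicit.
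\end{abstract}

\section{Introduction: Model and Result}

This paper concerns the bottom of the spectrum of a chain of weakly coupled quantum systems, such as anharmonic oscillators, each of which has a unique gapped ground state when isolated. The question is whether uniqueness and the gap survive for couplings that do not shrink as the chain grows. Ordinary perturbation theory does not decide this, because the interaction is extensive. The main theorem of \cite{DFPR} gives a positive answer for interactions that are only form-bounded.

Two methods have been used for such interactions. Yarotsky \cite{Y1}, following Kennedy and Tasaki \cite{KT}, writes the semigroup as a gas of space-time polymers, bounds their weights by a Schwarz lemma in several variables, and applies the cluster expansion. The proof in \cite{DFPR} extends the local Lie--Schwinger conjugations of \cite{FP} and must control the effective interactions they generate on all intervals. That method reaches higher dimensions in \cite{DFP1}, and \cite{DFP2} constructs the individual conjugations without series.\footnote{The paper \cite{DFP2} also mentions a preprint by Teufel on the bulk gap of spin chains, which we have not seen.} For \emph{bounded} interactions one can instead solve a nonlinear fixed-point equation for the ground state, as in \cite{KiT} and \cite[Sect.~2]{Y2}, or use quasi-adiabatic continuation \cite{BH}.

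Our aim is a proof of the theorem of \cite{DFPR} that needs none of this machinery. The Hamiltonian is never transformed, and there is no expansion and no fixed point. The induction carries a single inequality, which says that the ground state of $n$ sites is close, in a suitable norm, to the ground state of $n-1$ sites followed by an empty site. The argument is one-dimensional. It does not produce the block-diagonalizing unitary of \cite{DFPR} or the further conclusions of \cite{Y1}.

Several ingredients have precedents. Ground-state projections of a growing sequence of subchains are the basis of Nachtergaele's martingale method \cite{N}. That method is for frustration-free models, where the projections are nested; ours need not even commute. Replacing an expansion by an induction on the volume is Dobrushin's approach to polymer models \cite{D}; see \cite{SS} for its relation to the Lov\'asz local lemma. Locating spectrum by means of a positive operator $\Gamma$ with $\Gamma A+A^*\Gamma>0$ is Lyapunov's classical device. Inverse-square factors that make weights stable under convolution are standard, and occur in \cite{FP,DFPR}.

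\subsection{The class of quantum chains}\label{model}

Let $H\ge0$ be a self-adjoint operator on a separable Hilbert space $\mathcal H$, and let $\Omega$ be a unit vector with
\begin{equation}\label{onsite}
H\Omega=0,\qquad H\ge 1\ \text{ on }\ \Omega^\perp .
\end{equation}
On $\mathcal H^{\otimes N}$ we write $H_i$ for $H$ acting at site $i$. We put $H^0_I:=\sum_{i\in I}H_i$ and $H^0:=\sum_{i=1}^NH_i$. Fix an integer $\bar k\ge0$ and a number $a>0$. For each interval $I\subseteq\{1,\dots,N\}$ of at most $\bar k+1$ sites, let $V_I$ be a symmetric operator, or just a symmetric form, that acts only on the sites of $I$ and satisfies
\begin{equation}\label{formbound}
|\la u,V_Iu\ra|\le a\,\la u,(H^0_I+1)u\ra,\qquad u\in D\big((H^0_I)^{1/2}\big).
\end{equation}
Equivalently, $\|(H^0_I+1)^{-1/2}V_I(H^0_I+1)^{-1/2}\|\le a$. The Hamiltonian is
\begin{equation}\label{ham}
K_N(t):=H^0+t\sum_IV_I,\qquad t\in\mathbb R .
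\end{equation}
A site lies in at most $(\bar k+1)^2$ of the intervals. Hence, if $|t|\,a(\bar k+1)^2<1$, the form \eqref{ham} is closed and bounded below on $D((H^0)^{1/2})$, and its form norm is equivalent to that of $H^0$. We denote by $K_N(t)$ the associated self-adjoint operator. When the $V_I$ are operators defined on $D((H^0_I)^{1/2})$, it is the Friedrichs extension from $D(H^0)$ considered in \cite{DFPR}.

\subsection{Main result}

The following statement is proved at the end of Sect.~\ref{induction}, as Theorem~\ref{main}.

\begin{mainthm}
Assume \eqref{onsite} and \eqref{formbound}, and let $t_0:=10^{-5}a^{-1}(\bar k+1)^{-2}$. For all real $t$ with $|t|<t_0$ and all $N<\infty$:
\begin{enumerate}
\item[(i)] $K_N(t)$ has a unique ground state;
\item[(ii)] the rest of its spectrum lies at least $\frac12$ above the ground-state energy.
\end{enumerate}
\end{mainthm}

It is enough to treat nearest-neighbor chains with finite-dimensional sites, with constants that do not depend on the dimensions. For such chains we show that \emph{every} eigenvector with energy at most $\frac12$ above the minimum is close to one fixed vector, so that there cannot be two orthogonal ones. Sect.~\ref{weights} introduces the norm in which closeness is measured and proves an a priori bound on the energy of one site. Sect.~\ref{induction} contains the induction and the passage to \eqref{ham}. Two elementary facts are recorded in Appendix~\ref{app}.

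\medskip
\noindent\textbf{Notation.} An operator acting on some of the sites keeps its name when it is tensored with the identity on other sites. Scalar products are linear in the second entry, and $\proj u$ is the operator $u'\mapsto\la u,u'\ra u$.

\section{Weighted sums of ground-state projections}\label{weights}

\subsection{Subchains and weights: Definitions}

Until the proof of Theorem~\ref{main} we work with sites $1,\dots,M$ carrying finite-dimensional Hilbert spaces, which need not be equal. Site $i$ has a unit vector $\Omega_i$, with projection $P_i$, and a Hermitian operator $h_i$. A Hermitian operator $v_i$ acts on the sites $i,i+1$. We assume that
\begin{equation}\label{hyp}
h_i\Omega_i=0,\qquad h_i\ge1-P_i,\qquad \pm v_i\le\eps A_i,
\end{equation}
where $A_i:=1+h_i+h_{i+1}$ and $\eps:=10^{-5}$. The last condition says that $\|A_i^{-1/2}v_iA_i^{-1/2}\|\le\eps$, so
\begin{equation}\label{cs}
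|\la u,v_iu'\ra|\le\eps\,\la u,A_iu\ra^{1/2}\la u',A_iu'\ra^{1/2}.
\end{equation}

For $1\le n\le M$, the Hamiltonian of the first $n$ sites is
\[
G_n:=\sum_{i=1}^nh_i+\sum_{i=1}^{n-1}v_i .
\]
Let $E_n$ be its lowest eigenvalue and $\psi_n$ any normalized eigenvector for $E_n$. We put
\[
L_n:=G_n-E_n+1\ge1,\qquad \Pi_n:=\proj{\psi_n},\qquad \xi_n:=\psi_{n-1}\otimes\Omega_n ,
\]
with the conventions $\psi_0:=1$, $\Pi_0:=1$ and $v_0:=0$.

We use the weights $w_k:=16^{-k}k^{-2}$, $k\ge1$. By Lemma~\ref{lem-w},
\begin{equation}\label{w}
\sum_{k\ge1}w_k\le1,\qquad \frac{w_k}{64}\le w_{k+1}\le\frac{w_k}{16},\qquad \sum_{k=1}^{m-1}w_kw_{m-k}\le7w_m .
\end{equation}

\begin{defn}
For $1\le n\le M$ and a vector $u$ of the first $n$ sites, set
\begin{equation}\label{gamma}
\Gamma_n:=\sum_{j=0}^{n-1}w_{n-j}\,\Pi_j,\qquad \|u\|_n^2:=\la u,(1+h_n)\Gamma_n^{-1}u\ra .
\end{equation}
\end{defn}

The operator $\Gamma_n$ acts only on the sites $1,\dots,n-1$, so it commutes with $h_n$, $v_n$ and $A_n$. It satisfies $w_n\le\Gamma_n\le1$, and therefore $\|\cdot\|_n$ is a norm. Moreover,
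\begin{equation}\label{norms}
\|u\|\le\|u\|_n,\qquad \|\xi_n\|_n\le4 .
\end{equation}
The second bound follows from $h_n\xi_n=0$, $\proj{\xi_n}\le\Pi_{n-1}\le16\,\Gamma_n$ and Lemma~\ref{lem-rank}. The norms do not depend on the phases of the $\psi_j$. We choose these phases successively so that each $\|\psi_n-\xi_n\|_n$ is minimal.

\subsection{The role of the weights}

Suppose for a moment that all $v_i$ vanish. Then $\Pi_j=P_1\cdots P_j$ commutes with $G_n$, and for $\lambda\le\frac12$ and $j<n$,
\[
\Pi_j(G_n-\lambda)\ge\Pi_j\big(h_{j+1}-\tfrac12\big)\ge\tfrac12\Pi_j-\Pi_{j+1}.
\]
In the weighted sum over $j$, each negative term is dominated by the next positive term, which has a larger weight. Only the last one, $\Pi_n=\proj{\xi_n}$, is left over. Thus $\Gamma_n(G_n-\lambda)$ is positive on $\xi_n^\perp$.

This positivity survives the interaction, because only \emph{one} term of $G_n$, namely $v_j$, fails to commute with $\Pi_j$. The inductive hypothesis will control that term.

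\subsection{Energy of a single site: Basic estimate}

The next lemma is the only place where the extensive energy $E_n$ has to be handled. It is proved by emptying the site of highest energy.

\begin{lem}\label{local}
For $1\le k\le n$ we have $(1-8\eps)(1+h_k)\le L_n$. Consequently, for $1\le j<n$ and $\lambda\le E_n+\frac12$,
\begin{gather}
1+h_k\le2L_n,\qquad A_j\le4L_n,\label{hL}\\
G_n-\lambda\ge\big(\tfrac14-12\eps\big)L_n-\tfrac34P_k .\label{GL}
\end{gather}
\end{lem}

\begin{proof}
Let $\rho$ be a density matrix of the first $n$ sites, and let $e:=\max_i\Tr\rho h_i$ be attained at the site $m$. Let $\rho':=(\Tr_m\rho)\otimes P_m$, where $\Tr_m$ is the partial trace over that site. Passing from $\rho$ to $\rho'$ lowers the expectation of $h_m$ from $e$ to $0$. Among the other terms of $G_n$ it affects only $v_{m-1}$ and $v_m$, where present. In either state, each of these has expectation at most $\eps(1+2e)$ in modulus. Hence
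\[
E_n\le\Tr\rho'G_n\le\Tr\rho\,G_n-e+4\eps(1+2e),
\]
which gives $(1-8\eps)(1+e)\le\Tr\rho L_n$. Since $\rho$ is arbitrary, the first claim and \eqref{hL} follow.

From $1+h_k\ge2-P_k$ and $L_n\ge1$ we get $2\le L_n+P_k+16\eps\le(1+16\eps)L_n+P_k$. Inserting this in $G_n-\lambda\ge L_n-\frac34\cdot2$ gives \eqref{GL}.
\end{proof}

\section{The gap of $K_N$: inductive control of $\|\psi_n-\xi_n\|_n$}\label{induction}

Fix $n$ and a vector $\chi$ of the first $n$ sites. We write
\[
\chi_j:=\Pi_j\chi,\quad x_j^2:=\la\chi_j,L_n\chi_j\ra\quad(0\le j<n),\qquad
y_j^2:=\sum_{i=0}^{j-1}w_{j-i}\,x_i^2\quad(0\le j\le n),
\]
with $x_j,y_j\ge0$ and $y_0=0$. From \eqref{w} we obtain
\begin{equation}\label{y}
y_{n-1}\le8y_n,\qquad
\sum_{j=0}^{n-1}w_{n-j}\,y_j^2=\sum_{i=0}^{n-1}x_i^2\sum_{i<j<n}w_{n-j}w_{j-i}\le7y_n^2 .
\end{equation}
The inductive hypothesis will be used only through the following lemma.

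\begin{lem}\label{use}
Let $1\le j<n$ and suppose that $\|\psi_j-\xi_j\|_j\le\frac14$. Then
\begin{align}
\|P_j\chi_{j-1}\|^2&\le2x_j^2+\tfrac18y_j^2,\label{shift}\\
|\la u,v_j\chi\ra|&\le10\eps\,\la u,(1+h_{j+1})u\ra^{1/2}\,y_j\qquad\text{whenever }\Pi_ju=u.\label{bond}
\end{align}
\end{lem}

\begin{proof}
Put $r:=\psi_j-\xi_j$. Since $\la r,\Gamma_j^{-1}r\ra\le\frac1{16}$, Lemma~\ref{lem-rank} gives $\proj r\le\frac1{16}\Gamma_j$. Therefore
\[
P_j\Pi_{j-1}=\proj{\xi_j}\le2\proj{\psi_j}+2\proj r\le2\Pi_j+\tfrac18\Gamma_j .
\]
Taking the expectation in $\chi$ and using $L_n\ge1$ proves \eqref{shift}.

Next, $\Gamma_j$ commutes with $v_j$ and $A_j$. Applying \eqref{cs} to $\Gamma_j^{-1/2}u$ and $\Gamma_j^{1/2}\chi$, we find
\[
|\la u,v_j\chi\ra|\le\eps\,\la u,A_j\Gamma_j^{-1}u\ra^{1/2}\,\la\chi,A_j\Gamma_j\chi\ra^{1/2}.
\]
The vector $u$ has the form $\psi_j\otimes u'$. We have $A_j\le(1+h_j)(1+h_{j+1})$, and $\|\psi_j\|_j\le5$ by \eqref{norms} and the hypothesis. Hence
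\[
\la u,A_j\Gamma_j^{-1}u\ra\le\|\psi_j\|_j^2\,\la u',(1+h_{j+1})u'\ra\le25\,\la u,(1+h_{j+1})u\ra .
\]
Each $\Pi_i$ with $i<j$ commutes with $A_j$, so \eqref{hL} gives
\[
\la\chi,A_j\Gamma_j\chi\ra=\sum_{i<j}w_{j-i}\la\chi_i,A_j\chi_i\ra\le4y_j^2 .
\]
This proves \eqref{bond}.
\end{proof}

\begin{thm}\label{finite}
Assume \eqref{hyp} and let $1\le n\le M$. If $\phi$ is a normalized eigenvector of $G_n$ with eigenvalue $\lambda\le E_n+\frac12$, then, after multiplying $\phi$ by a phase,
\begin{equation}\label{claim}
\|\phi-\xi_n\|_n\le\tfrac14 .
\end{equation}
In particular, $G_n$ has exactly one eigenvalue in $[E_n,E_n+\frac12]$, counted with multiplicity.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{claim} and \eqref{norms}, because two orthonormal vectors cannot both be within $\frac14$ of $\xi_n$.

We prove \eqref{claim} by induction. For $n=1$ we have $G_1=h_1$, so $\phi$ is a multiple of $\Omega_1=\xi_1$. Let $n\ge2$ and assume the claim for all shorter chains. Applied to the vectors $\psi_j$, it makes Lemma~\ref{use} available for every $1\le j<n$.

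\medskip
\noindent\emph{Step 1: Positivity on $\xi_n^\perp$.} We show that
\begin{equation}\label{coercive}
\re\la\Gamma_n\chi,(G_n-\lambda)\chi\ra\ge\tfrac1{10}\,y_n^2\qquad\text{for all }\chi\perp\xi_n .
\end{equation}
Let $0\le j<n$. The projection $\Pi_j$ commutes with $G_n-v_j$, so
\[
\la\chi_j,(G_n-\lambda)\chi\ra=\la\chi_j,(G_n-\lambda-v_j)\chi_j\ra+\la\chi_j,v_j\chi\ra .
\]
In the first term we use \eqref{GL} with $k=j+1$, together with $v_j\le4\eps L_n$. In the second, which vanishes for $j=0$, we use \eqref{bond} and $1+h_{j+1}\le2L_n$. This gives
\begin{equation}\label{onej}
\re\la\chi_j,(G_n-\lambda)\chi\ra\ge\big(\tfrac14-16\eps\big)x_j^2-\tfrac34\|P_{j+1}\chi_j\|^2-15\eps\,x_jy_j .
\end{equation}
We multiply by $w_{n-j}$ and sum over $j$. By Cauchy--Schwarz and \eqref{y},
\[
\sum_{j=0}^{n-1}w_{n-j}\,x_jy_j\le\sqrt7\,y_n^2\le3y_n^2 .
\]
The middle term of \eqref{onej} vanishes for $j=n-1$, since $P_n\chi_{n-1}=\la\xi_n,\chi\ra\xi_n=0$. For the other values of $j$ we put $l=j+1$ and use \eqref{shift}, \eqref{w} and \eqref{y}:
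\[
\sum_{j=0}^{n-2}w_{n-j}\|P_{j+1}\chi_j\|^2\le\frac1{16}\sum_{l=1}^{n-1}w_{n-l}\big(2x_l^2+\tfrac18y_l^2\big)\le\frac3{16}\,y_n^2 .
\]
Thus the left side of \eqref{coercive} is at least $(\frac14-\frac9{64}-61\eps)\,y_n^2\ge\frac1{10}y_n^2$.

\medskip
\noindent\emph{Step 2: Testing the eigenvalue equation.} Set
\[
c:=\frac{\la\xi_n,\Gamma_n^{-1}\phi\ra}{\la\xi_n,\Gamma_n^{-1}\xi_n\ra},\qquad \chi:=\Gamma_n^{-1}(\phi-c\,\xi_n),
\]
and choose the phase of $\phi$ so that $c\ge0$. Then $\phi=c\,\xi_n+\Gamma_n\chi$ and $\chi\perp\xi_n$. Since $\xi_n$ is an eigenvector of $G_n-v_{n-1}=G_{n-1}+h_n$,
\[
0=\la\phi,(G_n-\lambda)\chi\ra=c\,\la\xi_n,v_{n-1}\chi\ra+\la\Gamma_n\chi,(G_n-\lambda)\chi\ra .
\]
We apply \eqref{bond} with $j=n-1$ and $u=\xi_n$. Together with \eqref{coercive} and \eqref{y}, this yields
\[
\tfrac1{10}\,y_n^2\le10\eps\,c\,y_{n-1}\le80\eps\,c\,y_n ,
\]
so $y_n\le800\eps c$. By \eqref{hL}, and because $h_n$ commutes with each $\Pi_j$, $j<n$,
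\[
\|\phi-c\,\xi_n\|_n^2=\la\chi,(1+h_n)\Gamma_n\chi\ra=\sum_{j=0}^{n-1}w_{n-j}\la\chi_j,(1+h_n)\chi_j\ra\le2y_n^2\le\Big(\frac c{80}\Big)^2 .
\]
Both $\phi$ and $\xi_n$ are unit vectors, so $|1-c|\le\|\phi-c\,\xi_n\|\le c/80$. In particular $c\le2$. Finally, by \eqref{norms},
\[
\|\phi-\xi_n\|_n\le\frac c{80}+4\,|1-c|\le\frac c{16}\le\frac14 .\qedhere
\]
\end{proof}

We now return to the Hamiltonian \eqref{ham}.

\begin{thm}\label{main}
Assume \eqref{onsite} and \eqref{formbound}, and let $|t|<t_0=10^{-5}a^{-1}(\bar k+1)^{-2}$. For every $N$, the number $E:=\inf\operatorname{spec}K_N(t)$ is a simple eigenvalue of $K_N(t)$, and the interval $(E,E+\frac12)$ contains no spectrum.
\end{thm}

\begin{proof}
\emph{Finite-dimensional sites.} Suppose first that $\dim\mathcal H<\infty$. Cut the chain into consecutive blocks of $\bar k+1$ sites, the last block being possibly shorter, and regard each block as one site. Append a final site with a one-dimensional Hilbert space and $h=0$. For the $j$-th block, let $h_j$ be the sum of its $H_i$, and let $\Omega_j$ be the product of its vectors $\Omega$. Let $v_j$ be the sum of the terms $tV_I$ for which $I$ begins in that block. There are at most $(\bar k+1)^2$ such terms, and they act within the blocks $j$ and $j+1$. Hence \eqref{hyp} holds and $G_M=K_N(t)$, where $M$ is the number of new sites. Theorem~\ref{finite} gives the claim.

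\medskip
\noindent\emph{General sites.} Let $q$ be the quadratic form of $K_N(t)$, and let $\mathcal D$ be the span of the product vectors with all factors in $D(H)$. The operator $H^0$ is essentially self-adjoint on $\mathcal D$ \cite[Theorem VIII.33]{RS}. By the equivalence of form norms noted in Sect.~\ref{model}, $\mathcal D$ is therefore a core for $q$.

Let $0<\beta<\frac12$, and suppose that the spectral subspace of $K_N(t)$ for $[E,E+\beta]$ contains two orthonormal vectors. Approximating them in the form norm, we find a two-dimensional subspace $S\subseteq\mathcal D$ on whose unit sphere $q<E+\frac12$. There is a finite-dimensional subspace $F\subseteq D(H)$ with $\Omega\in F$ and $S\subseteq F^{\otimes N}$.

Restricting the forms of $H$ and $V_I$ to $F$ and its tensor powers preserves \eqref{onsite}, \eqref{formbound} and the supports. So the restriction of $q$ to $F^{\otimes N}$ is a Hamiltonian of the kind just treated. Its lowest eigenvalue is at least $E$. By the min-max principle applied to $S$, its second eigenvalue, counted with multiplicity, is less than $E+\frac12$. This contradicts the finite-dimensional case.

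The spectral subspace for $[E,E+\beta]$ is nonzero, since $E$ is in the spectrum. It is thus one-dimensional for every $\beta\in(0,\frac12)$, which proves the theorem.
\end{proof}

\appendix
\section{Appendix}\label{app}

\begin{lem}\label{lem-w}
The weights $w_k=16^{-k}k^{-2}$ satisfy \eqref{w}.
\end{lem}

\begin{proof}
The first two claims follow from $\sum_k16^{-k}=\frac1{15}$ and $\frac12\le\frac k{k+1}\le1$. If $k+l=m$, then
\[
\frac1{k^2l^2}=\frac1{m^2}\Big(\frac1k+\frac1l\Big)^2\le\frac2{m^2}\Big(\frac1{k^2}+\frac1{l^2}\Big).
\]
Summing over $k$ gives the third claim, since $4\pi^2/6<7$.
\end{proof}

\begin{lem}\label{lem-rank}
Let $B$ be a positive definite matrix and $\mu>0$. Then $\proj u\le\mu B$ if and only if $\la u,B^{-1}u\ra\le\mu$.
\end{lem}

\begin{proof}
The positive operator $B^{-1/2}\proj uB^{-1/2}$ has rank at most one, and its norm is $\la u,B^{-1}u\ra$.
\end{proof}

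\begin{thebibliography}{DFPR}

\bibitem[BH]{BH} S.~Bravyi, M.~B.~Hastings, \emph{A short proof of stability of topological order under local perturbations}, arXiv:1001.4363.

\bibitem[D]{D} R.~L.~Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. (2) \textbf{177} (1996), 59--81.

\bibitem[DFP1]{DFP1} S.~Del Vecchio, J.~Fr\"ohlich, A.~Pizzo, \emph{Block-diagonalization of infinite-volume lattice Hamiltonians with unbounded interactions}, arXiv:2108.13907.

\bibitem[DFP2]{DFP2} S.~Del Vecchio, J.~Fr\"ohlich, A.~Pizzo, \emph{A uniform spectral gap for a one-dimensional interacting insulator}, arXiv:2612.39955.

\bibitem[DFPR]{DFPR} S.~Del Vecchio, J.~Fr\"ohlich, A.~Pizzo, S.~Rossi, \emph{Lie-Schwinger block-diagonalization and gapped quantum chains with unbounded interactions}, arXiv:1908.07450.

\bibitem[FP]{FP} J.~Fr\"ohlich, A.~Pizzo, \emph{Lie-Schwinger block-diagonalization and gapped quantum chains}, arXiv:1812.02457.

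\bibitem[KT]{KT} T.~Kennedy, H.~Tasaki, \emph{Hidden symmetry breaking and the Haldane phase in $S=1$ quantum spin chains}, Commun. Math. Phys. \textbf{147} (1992), 431--484.

\bibitem[KiT]{KiT} J.~R.~Kirkwood, L.~E.~Thomas, \emph{Expansions and phase transitions for the ground state of quantum Ising lattice systems}, Commun. Math. Phys. \textbf{88} (1983), 569--580.

\bibitem[N]{N} B.~Nachtergaele, \emph{The spectral gap for some spin chains with discrete symmetry breaking}, arXiv:cond-mat/9410110.

\bibitem[RS]{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

\bibitem[SS]{SS} A.~D.~Scott, A.~D.~Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

\bibitem[Y1]{Y1} D.~A.~Yarotsky, \emph{Ground states in relatively bounded quantum perturbations of classical lattice systems}, arXiv:math-ph/0412040.

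\bibitem[Y2]{Y2} D.~A.~Yarotsky, \emph{Quasi-particles in weak perturbations of non-interacting quantum lattice systems}, arXiv:math-ph/0411042.

\end{thebibliography}

\end{document}
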